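\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\begin{center}
{\large\bf On the solutions of the weakly dissipative dKP equation:\\[4pt]
longtime behaviour beyond wave breaking,\\[4pt]
shock formation and decay laws}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Manakov and Santini derived an implicit formula for the longtime behaviour of
small and localized solutions of the dispersionless Kadomtsev--Petviashvili (dKP)
equation. For data of size $\eps$ it becomes multivalued at a time of order
$\eps^{-2}$. In this paper we add to dKP a viscosity $\nu$, with
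$\eps^{3-\sigma}\le\nu\le\eps^2$ and $\sigma>0$ arbitrarily small, and follow the
wave through breaking and for all later times. For arbitrary Schwartz data we prove
i) that the solution is global and is approximated, uniformly in the plane, by a
family of solutions of the cylindrical Burgers equation, with an error
$O(\eps^3/\nu)$ relative to the linear amplitude; this order is exact, and we
compute the next correction;
ii) that, as $\nu/\eps^2\to0$, the wave follows the equal area branch of the
Manakov--Santini formula, with a Pearcey profile at the nondegenerate tips of the shock;
iii) that in each direction it decays either as an N-wave of amplitude $t^{-3/4}$ or
as a single shock of amplitude $t^{-4/5}$.
\end{abstract}

\section{Introduction}

A weakly nonlinear and nearly one-dimensional wave in a slightly dissipative medium
is modelled by the equation
\beq\label{KZK}
(u_t+uu_x-\nu u_{xx})_x+u_{yy}=0,\qquad u(x,y,0)=\eps u_0(x,y),
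\eeq
known in acoustics as the Khokhlov--Zabolotskaya--Kuznetsov equation \cite{Kuz}.
For $\nu=0$ it is the integrable dKP equation. From its nonlinear Riemann--Hilbert
problem \cite{MS06}, Manakov and Santini \cite{MS08} obtained, for small and
localized data, the longtime formula
\beq\label{MS}
u\simeq\frac{\eps}{\sqrt t}\,G\Big(x+\frac{y^2}{4t}-2ut,\frac{y}{2t}\Big),
\eeq
where $G$ is an explicit transform of $u_0$. They deduced that the wave breaks, and
described the three-valued region that opens afterwards. They left open the
replacement of this region by a shock layer. Four questions remain.
i) Does (\ref{MS}) still describe the wave after breaking, and through which branch?
ii) How accurate is it? iii) What replaces the gradient catastrophe?
iv) How does the broken wave decay?

Formula (\ref{MS}) was extended to higher dimensions in \cite{MS11}, and Santucci and
Santini \cite{SS} inserted a discontinuous shock into it. Grava, Klein and Eggers
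\cite{GKE} studied (\ref{KZK}) for fixed data and small $\nu$, and predicted a Pearcey
profile near the breaking point. These results rest on formal expansions and on
numerics. Rigorous results at fixed viscosity include global existence for small data
\cite{Ito} and, for the KP--Burgers equation, decay estimates \cite{FH}. The dispersive
regularization of dKP, which produces oscillations instead of shocks, is treated in
\cite{QR}. For quasilinear wave equations and for the Euler equations, small solutions
have been followed up to the first singularity \cite{Ali,KWYY}, and the decay of a pair
of already formed shocks is studied in \cite{GR}. The viscous layer at shock formation
is understood in one space dimension \cite{Ilin,CG,ACG}.

In this paper we answer the four questions, with proofs, for
\beq\label{range}
\eps^{3-\sigma}\le\nu\le\eps^2,\qquad 0<\sigma<1\ \text{fixed}.
\eeq
The Reynolds number at the breaking time is of order $\eps^2/\nu$, so it may be as large
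as $\eps^{-1+\sigma}$. The main result, Theorem \ref{main}, holds for all times. It needs
no symmetry, zero mass or genericity condition on $u_0$, and it allows any number of
shocks to form and merge. We do not treat the limit $\nu\to0$ at fixed $\eps$. In
particular, we do not construct shock solutions of the inviscid equation, and we prove
the prediction of \cite{GKE} only in a joint limit $\eps,\nu\to0$.

The difficulty is that the diffraction term $\partial_x^{-1}u_{yy}$ is nonlocal, loses
derivatives and destroys the maximum principle, while the usual energy estimates lose a
factor exponential in the Reynolds number. We propagate instead a two-dimensional form
(\ref{cone}) of Oleinik's inequality \cite{Ole}: the wave can be steep along its front
only where it is compressive. This lets the compression absorb the dangerous terms of
the higher order energy estimates. That compression has a favourable sign in estimates
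for antiderivatives is an idea from the one-dimensional theory \cite{Goo,Tad}.

The paper is organized as follows. In \S2 we introduce the asymptotic profile and study
the early evolution. In \S3 we prove the main theorem. In \S4 we describe the breaking
and show that the remainder in the theorem is attained. In \S5 we derive the decay laws.

\section{The asymptotic profile and the early evolution}

Throughout, $u_0$ is a real Schwartz function, $\|\cdot\|$ is the norm of $L^2(\RR^2)$,
and $H^\infty=\bigcap_NH^N$. Constants $C$ depend only on $u_0$, $\sigma$ and their
indices. Complex powers are principal values. Define
\beq\label{A}
\begin{split}
{\cal A}_0(\xi,\eta)&=\int u_0(\xi-\eta y,y)\,dy,\\
{\cal A}_1(\xi,\eta)&=-\frac14\iint|y-y'|\,u_{0x}(\xi-\eta y,y)\,u_{0x}(\xi-\eta y',y')\,dy\,dy',\\
\Phi_j(\xi,\eta)&=-\frac1{2\pi}\int_\RR{\cal A}_j(\xi+\mu^2,\eta)\,d\mu,\qquad
G_j=\partial_\xi\Phi_j=\frac{(-\partial_\xi)^{1/2}{\cal A}_j}{2\sqrt\pi},
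\end{split}
\eeq
and write $\Phi=\Phi_0$, $G=G_0$. The functions $\Phi_j$ are bounded, and $G$ is the
small data profile of \cite{MS08}. We remark that ${\cal A}_0,{\cal A}_1$ are the first
two Born terms of the action for $d^2x/dy^2=-\eps u_{0x}$, the characteristic equation
of the Lax operator of dKP. Integrability is not used below.

If $\tilde u_0(k,y)$ is the Fourier transform of $u_0$ in $x$, then
\beq\label{Gwave}
G={\cal G}u_0\equiv\frac1{4\pi^{3/2}}\iint(-ik)^{1/2}\,\tilde u_0(k,y)\,e^{ik(\xi-\eta y)}\,dk\,dy .
\eeq
The operator $\sqrt2\,{\cal G}$ is unitary, $\partial_\xi{\cal G}={\cal G}\partial_x$ and
$\partial_\eta{\cal G}=-\partial_\xi{\cal G}y$. Hence $G\in H^\infty$, and
$G_\eta=\partial_\xi v_0$ with $v_0=-{\cal G}(yu_0)\in H^\infty$.

By a solution of (\ref{KZK}) we mean $u\in C([0,T);H^2)$ such that
\[
u(t)=\eps U(t)u_0-\int_0^tU(t-t')\,uu_x\,dt',
\]
where $U(t)$ is the Fourier multiplier $\exp(-itl^2/k-\nu tk^2)$, and $(k,l)$ are the dual
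variables. As in \cite{MS08}, we set
\beq\label{var}
u=\frac{\eps}{\sqrt t}\,W(X,\eta,s),\qquad X=x+\frac{y^2}{4t},\quad\eta=\frac y{2t},\quad s=2\eps\sqrt t,
\eeq
and we use the notation
\[
\kappa=\frac{\nu}{2\eps^2},\qquad a=\kappa s,\qquad\delta=\frac{2\eps^2}{s^3},\qquad
\tau=\frac{\eps^2}{s^2}=\frac1{4t}.
\]
Then (\ref{range}) reads $\eps^{1-\sigma}\le2\kappa\le1$. Let
$\D=\partial_X^{-1}\partial_\eta^2$, the skew-adjoint multiplier $il^2/k$. It acts on
$e^{ik(X-\eta y)}$ as $iky^2$. For each $k$, the inviscid linear flow has the kernel
$(-ik/4\pi t)^{1/2}e^{ik(y-y')^2/4t}$. Expanding the square and comparing with
(\ref{Gwave}), one finds that (\ref{var}) maps $\eps U(t)u_0$ to $E(s)G$, and $U(t-t')$ to
$S(s,s')$, where
\[
E(s)=e^{\tau(s)\D+\frac\kappa2s^2\partial_X^2},\qquad
S(s,s')=e^{(\tau(s)-\tau(s'))\D+\frac\kappa2(s^2-s'^2)\partial_X^2}.
\]
This gives the first of the equations
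\beq\label{Duh}
W=E(s)G-\int_0^sS(s,s')\,WW_X\,ds',\qquad v=E(s)v_0-\int_0^sS(s,s')\,WW_\eta\,ds',
\eeq
and the second defines $v$. It follows that
\beq\label{Weq}
W_s+WW_X-aW_{XX}=-\delta v_\eta,\qquad v_X=W_\eta .
\eeq
If $z$ is a spatial derivative of $W$ or of $v$, and $f$ is the same derivative of $WW_X$
or of $Wv_X$, then, since $e^{\tau\D}$ is unitary,
\beq\label{energy}
\frac d{ds}\|z\|^2+2a\|z_X\|^2=-2\int zf .
\eeq
In particular $\|W\|$ is nonincreasing and $\|W\|\le\|G\|$.

The local theory is standard. The operator $U(t)\partial_x$ has norm at most
$(\nu t)^{-1/2}$, and $\|u^2\|_{H^N}\le C_N\|u\|_\infty\|u\|_{H^N}$. The contraction
principle therefore gives a unique maximal solution, continuous in $H^\infty$, which can
be continued as long as it is bounded. The derivative $\partial_\eta$ is the Galilean
vector field $\Gamma=2t\partial_y-y\partial_x$, which commutes with the linear flow
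(compare \cite{HIT}). For a short time, the contraction thus works also in the algebra
norm $\sum_{i+j+m\le N}\|\partial_x^i\partial_y^j\Gamma^mu\|$, $N\ge4$. So
$\|W\|_{H^N}$ is bounded near $s=0$. The same argument, applied to (\ref{Duh}), keeps $W$
and $v$ continuous in $H^\infty$ for $s>0$ as long as $W$ is bounded.

Let $B$ and $B^\eps$ be the global solutions of the cylindrical Burgers equation \cite{CS}
\beq\label{Burg}
B_s+BB_X=aB_{XX}\qquad\text{with}\quad B|_{s=0}=G,\quad B^\eps|_{s=0}=G+\eps G_1,
\eeq
in which $\eta$ is a parameter. (We show below that $G_1\in H^\infty$.) Both satisfy
\beq\label{Bbounds}
|B|\le C,\qquad B_X\le1/s,\qquad|B_X|\le C/a .
\eeq
The first two bounds follow from the maximum principle. The third is the interior
gradient estimate on $[s-a/2,s]$, after rescaling $X$ and $s$ by $a$.

We shall use the following comparison. Let $w$ be a bounded smooth solution of
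$w_s+ww_X-aw_{XX}=f$ for $s\ge s_1$, and put
\[
c(s)=\|(w-B)(s_1)\|_\infty+\int_{s_1}^s\|f\|_\infty\,ds',\qquad d(s)=\int_{s_1}^sc\,ds'.
\]
The functions $B(X\mp d,\eta,s)\pm c$ solve the same equation with right-hand side
$\pm c'$. Hence
\beq\label{comp}
B(X+d,\eta,s)-c\le w\le B(X-d,\eta,s)+c,\qquad\|w-B\|_\infty\le Cc/\kappa .
\eeq
The same holds with $B^\eps$ in place of $B$. In particular
$\|B^\eps-B\|_\infty\le C\eps/\kappa$.

\begin{prop}\label{early}
There is $s_0\in(0,1]$, depending only on $u_0$, such that, for small $\eps$ and
$\kappa\le1$, the solution exists for $0<s\le s_0$ and satisfies there
\[
\|W\|_{H^N}+\|v\|_{H^N}\le C_N,\qquad s\|W_X\|_\infty\le\tfrac12,\qquad
\|W-B^\eps\|_{H^2}\le C\big(\eps^2\log\tfrac1\eps+\tau\big).
\]
\end{prop}

\begin{proof}
From (\ref{energy}) and the usual commutator estimate,
$\frac d{ds}\|W\|_{H^N}\le C_N\|\nabla W\|_\infty\|W\|_{H^N}$. By (\ref{Duh}),
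$\|W\|_{H^N}\to\|G\|_{H^N}$ as $s\to0$. This gives $s_0$ and the bounds on $W$, and then
(\ref{Duh}) gives those on $v$. We also take $s_0\|G_\xi\|_\infty\le\frac12$.

The function $\tilde W=e^{-\tau\D}W$ solves
\[
\tilde W_s-a\tilde W_{XX}=N_\tau(\tilde W,\tilde W),\quad\tilde W(0)=G,\qquad
N_\tau(f,g)=-\tfrac12e^{-\tau\D}\partial_X\big(e^{\tau\D}f\,e^{\tau\D}g\big).
\]
Put $|f|_N=\|f\|_{H^N}+\|\D f\|_{H^N}$. Since $\D W=v_\eta$ and
$\D\partial_X=\partial_\eta^2$, we have $|\tilde W-G|_N\le C_Ns$. Differentiating $N_\tau$
in $\tau$, and using $\D\partial_X=\partial_\eta^2$ again, we see that
$M_\tau=N_\tau-N_0$ satisfies
\[
\|M_\tau(f,g)\|_{H^N}\le C_N\min(1,\tau)\,|f|_{N+2}|g|_{N+2},\qquad N\ge2 .
\]
Let $Z(s)=\int_s^\infty M_{\tau(s')}(G,G)\,ds'$. Both $Z$ and
$M_\tau(\tilde W,\tilde W)-M_\tau(G,G)$ are $O(\min(\eps,\eps^2/s))$ in every $H^N$.
So $\tilde W+Z$ solves (\ref{Burg}) up to an error of this size, whose integral over
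$(0,s_0)$ is $O(\eps^2\log\frac1\eps)$.

We claim that $Z(0)=\eps G_1$. On a pair of waves $e^{ik_j(X-\eta y_j)}$, $j=1,2$, from
(\ref{Gwave}), the form $M_\tau$ multiplies their product by
\[
-\frac{ik}2\big(e^{i\tau\Omega}-1\big),\qquad k=k_1+k_2,\quad\Omega=\frac{k_1k_2}k(y_1-y_2)^2 .
\]
Now $\int_0^\infty(e^{i\Omega\eps^2/s^2}-1)\,ds=-\eps\sqrt\pi\,(-i\Omega)^{1/2}$, and the
resulting integrals converge absolutely. Checking the two signs of $k_1k_2$, one finds
\[
(-i\Omega)^{1/2}(-ik_1)^{1/2}(-ik_2)^{1/2}(-ik)^{1/2}=(ik_1)(ik_2)\,|y_1-y_2| .
\]
The pair therefore contributes to $Z(0)$ with the factor
$-\frac\eps4\,\frac{(-ik)^{1/2}}{2\sqrt\pi}(ik_1)(ik_2)|y_1-y_2|$, which is its factor in
$\eps G_1$. This proves the claim, and also that $G_1\in H^\infty$.

After decreasing $s_0$, $B^\eps$ is bounded in every $H^N$ on $[0,s_0]$. The $H^2$ energy
estimate for the difference gives
$\|\tilde W+Z-B^\eps\|_{H^2}\le C\eps^2\log\frac1\eps$. Finally
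$\|W-\tilde W\|_{H^2}+\|Z\|_{H^2}\le C\tau$.
\end{proof}

\section{Asymptotics of the dissipative dKP equation}

\begin{thm}\label{main}
Let $u_0$ be a real Schwartz function and $0<\sigma<1$. There are $\eps_0,C>0$ such that,
if $\eps\le\eps_0$ and (\ref{range}) holds, the solution of (\ref{KZK}) is global and
satisfies $u_x\le(1+\sigma)/2t$. In the variables (\ref{var}), for all $t\ge1$,
\beq\label{est}
\|W-B\|_\infty\le C\Big(\frac{\eps^3}\nu+\frac1t\Big),\qquad
\|W-B^\eps\|_\infty\le C\Big(\eps^{-\sigma/4}\Big(\frac{\eps^3}\nu\Big)^2+\frac1t\Big).
\eeq
Moreover, for $s\ge s_0$ there is $d(s)\in[0,C\eps s]$ such that
\beq\label{sand}
B(X+d,\eta,s)-C\eps\le W(X,\eta,s)\le B(X-d,\eta,s)+C\eps .
\eeq
\end{thm}

\begin{proof}
Put $\theta=\sigma/20$ and
\[
R=\Big(\frac s\eps\Big)^\theta,\quad\Lambda=\frac{R^2}\kappa,\quad\Lambda_1=\frac{R^3}\kappa,
\quad q=W_\eta,\quad\varrho=1+\theta-sW_X .
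\]
Let $s\ge s_0$ and let $\eps$ be small. Then $R$ is large, the quantities $s$, $a$,
$\Lambda$ and their inverses are bounded by a fixed power of $R$, and
\beq\label{small}
\eps R^5/\kappa\le C\eps^{\sigma/2}s^{1/4}.
\eeq
By Proposition \ref{early}, the inequalities
\beq\label{boot}
\begin{gathered}
a\|W_X\|_\infty+a^2\|W_{XX}\|_\infty\le R,\\
s^2\delta\|W_{\eta\eta}\|_\infty+s\delta\|v_{\eta\eta}\|_\infty\le\theta,\qquad
\delta\|v_\eta\|_\infty\le\eps s^{-7/4}
\end{gathered}
\eeq
hold strictly at $s_0$. We assume that they hold on $[s_0,\bar s]$ and show that they hold
there strictly. No constant depends on $\bar s$.

\medskip\noindent
{\it Step 1: the one-sided inequality.}
By (\ref{Weq}), (\ref{boot}) and the maximum principle in $(X,s)$, we have $|W|\le C$.
Let ${\cal L}f=f_s+(Wf)_X-af_{XX}$. Differentiating (\ref{Weq}) gives
${\cal L}q=-\delta v_{\eta\eta}$ and ${\cal L}\varrho=\theta W_X+s\delta W_{\eta\eta}$.
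Since $R_s=\theta R/s$,
\[
{\cal L}(R\varrho\pm q)=\frac Rs\big(\theta(1+\theta)+s^2\delta W_{\eta\eta}\big)\mp\delta v_{\eta\eta}\ge0 .
\]
At $s_0$ we have $R\varrho\pm q\ge R/2-C\ge0$. The maximum principle, for each $\eta$, gives
\beq\label{cone}
|W_\eta|\le R\,(1+\theta-sW_X).
\eeq
In particular $\varrho\ge0$. For every $X$-interval $I$, the bound on $W$ gives
\beq\label{mass}
\int_I\varrho\,dX\le C(|I|+s).
\eeq

\medskip\noindent
{\it Step 2: a trace inequality.}
Define
\[
q^*(X,\eta)=\sup_{|\eta'-\eta|\le1/\Lambda}|q(X,\eta')|,\qquad
D[z]=a\|z_X\|^2+\frac1s\int\varrho z^2 .
\]
We claim that, for all $z\in H^1$,
\beq\label{trace}
\|zq^*\|^2\le C\Lambda^2a\,D[z].
\eeq
By (\ref{boot}), $0\le\varrho\le2R/\kappa$ and $|\varrho_X|\le R/(\kappa a)$. So $\varrho$
stays above $\varrho(X)/2$ within the distance $\varrho(X)\kappa a/(2R)\le a$ from $X$, and
\[
\varrho(X,\eta')^2\le\frac{2R}{\kappa a}\int_{X-a}^{X+a}\varrho(X',\eta')\,dX' .
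\]
The function $\zeta=(1+\theta)X-sW$ has $\zeta_X=\varrho$. By (\ref{cone}) it is
nondecreasing in the directions $(sR,\pm1)$. Since $sR/\Lambda\le a$, we get
$\zeta(X-a,\eta)\le\zeta(X,\eta')\le\zeta(X+a,\eta)$ whenever
$|\eta'-\eta|\le1/\Lambda$. Therefore
\[
q^*(X,\eta)^2\le\frac{2R^3}{\kappa a}\int_{X-2a}^{X+2a}\varrho(X',\eta)\,dX' .
\]
For $|X'-X|\le2a$ we have $z(X)^2\le2z(X')^2+4a\int_{X-2a}^{X+2a}z_X^2$. Using this and
(\ref{mass}),
\[
\|zq^*\|^2\le\frac{2R^3}{\kappa a}\Big(8a\int\varrho z^2+Ca^2s\|z_X\|^2\Big)
\le C\,\frac{R^3a}{\kappa^2}\,D[z],
\]
which implies (\ref{trace}).

\medskip\noindent
{\it Step 3: energy estimates.}
We show that, for every $j\ge0$,
\beq\label{high}
\|\partial_\eta^jv\|\le C_js\Lambda^j,\qquad\|\partial_X^jW\|\le C_ja^{-j}.
\eeq
Let $z_j=\partial_\eta^jv$ and $D_j=D[z_j]$, so that $\partial_Xz_j=\partial_\eta^jq$. Then
\[
\partial_\eta^j(Wv_X)=W\partial_Xz_j+n_j,\qquad
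n_j=\sum_{i=1}^j\binom ji\partial_\eta^{i-1}q\;\partial_\eta^{j-i}q,\qquad n_0=0 .
\]
Integrate by parts in (\ref{energy}) and insert $W_X=(1+\theta-\varrho)/s$. The result is
\[
\frac d{ds}\|z_j\|^2+D_j\le\frac2s\|z_j\|^2+2\Big|\int z_jn_j\Big| .
\]
Divide the $\eta$-axis into intervals $I$ of length $1/\Lambda$. For fixed $X$, the
rescaled Gagliardo--Nirenberg--Moser inequality gives
\[
\|n_j\|_{L^2(I)}\le C_j\|q\|_{L^\infty(I)}
\big(\|\partial_\eta^{j-1}q\|_{L^2(I)}+\Lambda^{j-1}\|q\|_{L^2(I)}\big),
\]
and $\|q\|_{L^\infty(I)}\le q^*$ at every point of $I$. Sum over $I$, integrate in $X$ and
use (\ref{trace}):
\[
\Big|\int z_jn_j\Big|\le C_j\|z_jq^*\|\big(\|\partial_Xz_{j-1}\|+\Lambda^{j-1}\|\partial_Xz_0\|\big)
\le C_j\Lambda D_j^{1/2}\big(D_{j-1}^{1/2}+\Lambda^{j-1}D_0^{1/2}\big).
\]
Since $\Lambda$ increases with $s$, it follows that
\[
\frac d{ds}\frac{\|z_j\|^2}{s^2\Lambda^{2j}}+\frac{D_j}{2s^2\Lambda^{2j}}
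\le C_j\Big(\frac{D_{j-1}}{s^2\Lambda^{2j-2}}+\frac{D_0}{s^2}\Big),
\]
with right-hand side zero for $j=0$. Integration and induction on $j$ give the first bound
in (\ref{high}).

For the second, let $j\ge1$ and $Y=a^j\|\partial_X^jW\|$. We use (\ref{energy}) together with
\[
\|\partial_X^j(W^2)\|\le C_j\|W\|_\infty\|\partial_X^jW\|,\qquad
\|\partial_X^jW\|^{j+1}\le\|G\|\,\|\partial_X^{j+1}W\|^j,
\]
and $a\le s$. They give $a\,\frac d{ds}Y^2\le\big(C_j-(Y/\|G\|)^{2/j}\big)Y^2$, so $Y$
remains bounded.

\medskip\noindent
{\it Step 4: localization in frequency.}
By (\ref{Weq}), the Fourier transforms in $(X,\eta)$ satisfy $k\hat v=l\hat W$. Thus
$|\hat v|/(a\Lambda)\le|\hat W|$ where $a|k|\ge|l|/\Lambda$, and the reverse inequality
holds elsewhere. Put $p=\max(a|k|,|l|/\Lambda)$. Since $a\Lambda\ge s$, (\ref{high}) gives
\[
\|p^j\hat W\|+(a\Lambda)^{-1}\|p^j\hat v\|\le C_j\qquad\text{for all }j\ge0 .
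\]
By the Cauchy--Schwarz inequality with $j$ large, the frequencies $p\ge R^{1/3}$ contribute
$O(R^{-N})$, for every $N$, to the sup norms of $W$, $v$ and their derivatives of order at
most two. To the remaining frequencies we apply Bernstein's inequality.

Fix an even $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $Q$ and $P_\mu$ be the
multipliers $\beta(l/\Lambda_1)$ and $\beta(k/\mu)$. For $i+j\le2$ we obtain
\beq\label{bern}
\|\partial_X^i\partial_\eta^jW\|_\infty\le C(R^{1/3}/a)^i\Lambda_1^j,\qquad
\|\partial_\eta^jv\|_\infty\le C\Lambda_1^j\big(1+\|Qv\|_\infty\big).
\eeq

\medskip\noindent
{\it Step 5: a pointwise bound for $v$.}
We show that
\beq\label{vsup}
\|Qv\|_\infty\le CR^2s .
\eeq
Write $\|f\|_*=\sup_\eta\|f(\cdot,\eta)\|_{L^2(\RR)}$. By (\ref{high}) and (\ref{small}),
\[
\delta\|v_\eta\|_*\le C\delta\|v_\eta\|^{1/2}\|v_{\eta\eta}\|^{1/2}
\le C\eps^2s^{-2}\Lambda^{3/2}\le Cs^{-3/2}.
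\]
The $L^2(dX)$ estimate for (\ref{Weq}) then gives $\|W\|_*\le C$.

Now fix $s$, with $R$, $\Lambda_1$ and $Q$ taken at this time. Choose $n$ with
$\Lambda_1\le2^n<2\Lambda_1$ and put $\mu_0=2^{-n}/s$. We split $v$ into three ranges of $k$.

For the high range, (\ref{cone}) and (\ref{mass}) give
$|v(X,\eta)-v(X',\eta)|\le CR(|X-X'|+s)$. Hence $\|Q(1-P_{1/s})v\|_\infty\le CRs$.

For the low range, Bernstein's inequality gives
$\|QP_{\mu_0}v\|_\infty\le C(\mu_0\Lambda_1)^{1/2}\|v\|\le Cs^{1/2}$.

For the middle range we use
\[
v(s)=S(s,s_0)v(s_0)-\int_{s_0}^sS(s,s')(Wq)(s')\,ds' .
\]
The first term is bounded in $H^2$, so it contributes $O(1)$. Consider a block
$T=Q(P_\mu-P_{\mu/2})S(s,s')$, where $\mu=2^{-i}/s$ and $0\le i<n$. Let $m(k,l)$ be its
symbol and $K(X,\eta)$ its kernel. Since $0\le\tau(s')-\tau(s)\le\tau(s')$,
\[
\|m\|\le C(\mu\Lambda_1)^{1/2},\qquad
\|\partial_lm\|\le C(\mu\Lambda_1)^{1/2}\Big(\frac1{\Lambda_1}+\frac{\tau(s')\Lambda_1}\mu\Big).
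\]
By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\int\|K(\cdot,\eta)\|_{L^2(\RR)}\,d\eta\le C\|K\|^{1/2}\|\eta K\|^{1/2}
\le C\big(\mu+\tau(s')\Lambda_1^2\big)^{1/2}.
\]
As $T=TP_{2/s}$, this implies
\[
\|Tf\|_\infty\le C\big(s^{-1/2}+\eps\Lambda_1/s'\big)\|P_{2/s}f\|_* .
\]
The kernel of $P_{2/s}$ is bounded by $C\varphi$, where $\varphi(X)=s/(s^2+X^2)$. At time
$s'\le s$, (\ref{cone}) gives
\[
|Wq|\le R|W|\varrho=R\Big((1+\theta)|W|-\frac{s'}2\big(W|W|\big)_X\Big).
\]
Convolve with $\varphi$ and move the derivative onto $\varphi$. Since
$\|\varphi\|_{L^1}=\pi$ and $\|\varphi'\|_{L^1}=2/s$, we get
$\|P_{2/s}(Wq)(s')\|_*\le CR$. After integration in $s'$, each block contributes at most
\[
CR\big(s^{1/2}+\eps\Lambda_1\log(s/s_0)\big)\le CRs,
\]
by (\ref{small}). There are $n\le C\log R$ blocks, and (\ref{vsup}) follows.

\medskip\noindent
{\it Step 6: conclusion.}
By (\ref{bern}), (\ref{vsup}) and (\ref{small}),
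\begin{gather*}
a\|W_X\|_\infty+a^2\|W_{XX}\|_\infty\le CR^{2/3},\\
s^2\delta\|W_{\eta\eta}\|_\infty+s\delta\|v_{\eta\eta}\|_\infty
\le C\frac{\eps^2R^8}{\kappa^2s}\le C\eps^\sigma s^{-1/2},\\
\delta\|v_\eta\|_\infty\le C\frac{\eps^2R^5}{\kappa s^2}\le C\eps^{1+\sigma/2}s^{-7/4}.
\end{gather*}
For small $\eps$ these improve (\ref{boot}) strictly. By continuity, (\ref{boot}) holds as
long as the solution exists. Then $W$ stays bounded, so the solution is global. The bound
on $u_x$ follows from $\varrho\ge0$ and Proposition \ref{early}.

The last of the three inequalities also gives
$\int_{s_0}^\infty\delta\|v_\eta\|_\infty\,ds\le C\eps^{2-\sigma/4}/\kappa$. By
Proposition \ref{early}, we can apply (\ref{comp}) from $s_1=s_0$ to $W$ and $B^\eps$, with
$c\le C\eps^{2-\sigma/4}/\kappa$. This proves the second estimate in (\ref{est}) for
$s\ge s_0$; for $s\le s_0$ it is contained in Proposition \ref{early}. The first estimate
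follows from $\|B^\eps-B\|_\infty\le C\eps/\kappa$. Finally, $B_X$ is bounded on $[0,s_0]$,
so (\ref{comp}) gives $\|(B^\eps-B)(s_0)\|_\infty\le C\eps$. We can then apply (\ref{comp})
to $W$ and $B$ with $c\le C\eps$, which is (\ref{sand}).
\end{proof}

\section{Longtime breaking of dissipative dKP waves}

In this section all limits are taken in the regime
\beq\label{lim}
\eps\to0,\qquad\nu/\eps^2\to0,\qquad\nu\ge\eps^{3-\sigma}.
\eeq
Thus $\kappa\to0$ and $\eps/\kappa\to0$.

\subsection{Before and after breaking}

The branches of (\ref{MS}) are $W=G(\xi,\eta)$, where $X=\xi+sG(\xi,\eta)$. They correspond
to the critical points of
\[
F(\xi)=\Phi(\xi,\eta)+\frac{(X-\xi)^2}{2s}.
\]
Let $\psi(X,\eta,s)=\min_\xi F$. Where the minimum point $\xi_*$ is unique, put
$V=G(\xi_*,\eta)=\psi_X$. For each $\eta$ and $s$ this excludes at most countably many $X$.
For each $\eta$, $V$ is the entropy solution of the Hopf equation $V_s+VV_X=0$ with datum
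$G$, whose shocks obey the equal area rule \cite{Hopf,Lax}. Its $L^1(dX)$ and $L^2(dX)$
norms do not increase with $s$, and it is continuous in $s$ in these norms.

Let $\phi$ solve $\phi_s+\frac12\phi_X^2=a\phi_{XX}$ with datum $\Phi$, so that
$\phi_X=B$. We need the following form of the classical inviscid limit.

\begin{lem}\label{inv}
Fix $\eta$ and let $\omega(s)=\sup_X\psi-\inf_X\psi$. Then
\[
|V|\le\sqrt{2\omega/s},\qquad|\phi-\psi|\le\kappa s+\sqrt{2\kappa s\,\omega}.
\]
\end{lem}

\begin{proof}
The first bound follows from $\psi_{XX}\le1/s$. Along a segment of velocity $b$,
(\ref{Bbounds}) gives
\[
\frac{d\phi}{ds}=aB_X-\frac{B^2}2+bB\le\kappa+\frac{b^2}2 .
\]
Hence $\phi\le\psi+\kappa s$. Next, $\psi_s+\frac12\psi_X^2=0$ almost everywhere. By
Jensen's inequality, $e^{\frac\kappa2s^2\partial_X^2}\psi$ is a subsolution of the equation
for $\phi$. So $\phi\ge e^{\frac\kappa2s^2\partial_X^2}\psi\ge\psi-\sqrt\kappa\,s\sup_X|V|$.
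\end{proof}

We shall combine this with a standard property of concave functions.

\smallskip\noindent
(P) {\it If functions whose second derivatives have a common upper bound converge
pointwise, then their derivatives converge at every point where the limit is
differentiable, also along sequences tending to that point.}

\begin{prop}\label{select}
In the limit (\ref{lim}), $W\to V$ uniformly on compact sets of points $(X,\eta,s)$, $s>0$,
at which $\xi_*$ is unique. Moreover, for every $s_1>0$,
\[
\sup_{s\ge s_1}\|W(s)-V(s)\|\to0 .
\]
\end{prop}

\begin{proof}
The first statement follows from (\ref{est}), Lemma \ref{inv} and (P).

For the second, let $h$ be a smooth cutoff equal to $0$ in the disc of radius $r\ge1$ and to
$1$ outside the disc of radius $2r$. On a compact interval $[s',\bar s]$, $s'>0$, equation
(\ref{Weq}) gives
\[
\frac d{ds}\int hW^2\le\frac{C_{\bar s}}r+C\delta\|v_\eta\|.
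\]
The last term tends to zero, by (\ref{high}) and Proposition \ref{early}. Also
$\|W(s')-G\|\le C(s'+\tau(s'))$, by the proof of that proposition. Taking $s'$ small and $r$
large, we see that the $L^2$ norm of $W$ outside a large disc is small in the limit,
uniformly for $s_1\le s\le\bar s$. Since $W$ is bounded, dominated convergence gives
$W\to V$ in $L^2$, uniformly on $[s_1,\bar s]$.

For $s\ge\bar s$ we have $\|W(s)-V(s)\|\le\|W(\bar s)\|+\|V(\bar s)\|\to2\|V(\bar s)\|$.
For each $\eta$,
\[
\int V^2dX\le\min\Big(\int G^2d\xi,\ \sqrt{2\omega/s}\int|G|\,d\xi\Big),
\]
where $\omega$ is bounded and $G=O(|\xi|^{-3/2})$. So $\|V(\bar s)\|\to0$ as
$\bar s\to\infty$.
\end{proof}

Thus one branch of (\ref{MS}), the one that minimizes $F$, describes the wave at all later
times. We remark that the fraction of energy left at time $t$,
$\|u(t)\|^2/\|u(0)\|^2$, tends to $\|V(s)\|^2/\|G\|^2$. This limit does not depend on the
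viscosity, and it tends to zero as $s\to\infty$.

\subsection{At breaking}

Suppose that $G_\xi(\cdot,\eta_b)$ attains its minimum at a single point, and that
$G_{\xi\xi\xi}>0$ there. Since $G_\xi$ vanishes at infinity, the same is true for $\eta$ in
a compact neighbourhood of $\eta_b$. Let $\xi_c(\eta)$ be the minimum point, and set
\[
s_c=-\frac1{G_\xi},\qquad a_c=\kappa s_c,\qquad\ell=\Big(\frac{48a_c}{G_{\xi\xi\xi}}\Big)^{1/4},
\]
\[
{\sf X}=\frac\ell{2a_c}\Big(\frac{X-\xi_c}s-G\Big),\qquad
{\sf T}=\frac{\ell^2}{4a_c}\Big(\frac1{s_c}-\frac1s\Big),
\]
with $G$ and its derivatives evaluated at $(\xi_c(\eta),\eta)$. Near a generic first
breaking point, the curve ${\sf X}={\sf T}=0$ is traced by that point and by the two cusps
of the caustic of \cite{MS08}, which are the tips of the shock.

\begin{prop}\label{pearcey}
In the limit (\ref{lim}), uniformly for $\eta$ near $\eta_b$ and for bounded ${\sf X},{\sf T}$,
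\beq\label{P}
W=G(\xi_c,\eta)-\frac\ell{s_c}\Big(\partial_{\sf X}\log\int_\RR e^{-z^4+{\sf T}z^2+{\sf X}z}\,dz+o(1)\Big).
\eeq
\end{prop}

\begin{proof}
Bounded ${\sf T}$ means $|s-s_c|\le K\kappa^{1/2}$ for some $K$, on which constants may now
depend. Let $\bar B$ solve the Burgers equation with constant viscosity $a_c$ and datum $G$.
By the Cole--Hopf formula,
\[
\bar B=\frac{X-\langle\xi\rangle}s,\qquad\bar B_X=\frac1s-\frac{{\rm Var}\,\xi}{2a_cs^2},
\]
where the mean and the variance refer to the density proportional to $e^{-F/2a_c}$. Put
$\xi=\xi_c+\ell z$ and $\Psi(z)=(F(\xi)-F(\xi_c))/2a_c$. The hypothesis on $G_\xi$ gives,
for all $X$,
\[
\Psi''\ge c_1\min(z^2,\ell^{-2})-c_2,\qquad c_1,c_2>0 .
\]
Choose $b^2=(c_2+1)/2c_1$. For small $\ell$, the function $\Psi-(c_2+1)b^2\cos(z/b)$ has
second derivative at least $1$. So $e^{-\Psi}$ is within constant factors of a density
whose variance is at most $1$ by the Brascamp--Lieb inequality \cite{BL}. Hence
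${\rm Var}\,z\le C$, and
\beq\label{slope}
\|\bar B_X\|_\infty\le C\kappa^{-1/2}\qquad\text{for }|s-s_c|\le K\kappa^{1/2}.
\eeq
If ${\sf X}$ is also bounded, the same convexity gives $e^{-\Psi}\le Ce^{C|z|-z^2/2}$.
Taylor's formula gives $\Psi=z^4-{\sf T}z^2-{\sf X}z+O(\ell|z|^5)$, and
$(X-\xi_c)/s=G(\xi_c,\eta)+O(\ell^3)$. By dominated convergence, (\ref{P}) holds for $\bar B$.

It remains to compare $\bar B$ with $W$. Take $K\ge1$, and let
$\gamma(s)=\max(s_c-s,\kappa^{1/2})$ on $[0,s_c+K\kappa^{1/2}]$. The maximum principle gives
$-\bar B_X\le1/(s_c-s)$ for $s<s_c$. Together with (\ref{slope}), this yields
\[
\exp\int_{s'}^s\sup_X(-\bar B_X)\,ds''\le C\,\frac{\gamma(s')}{\gamma(s)} .
\]
Since $(\partial_s+\bar B\partial_X-a_c\partial_X^2)\bar B_{XX}=-3\bar B_X\bar B_{XX}$, we get
$|\bar B_{XX}|\le C\gamma^{-3}$. The difference $f=B-\bar B$ vanishes at $s=0$ and solves
\[
f_s+Bf_X-af_{XX}=-\bar B_Xf+(a-a_c)\bar B_{XX},\qquad|a-a_c|\le C\kappa\gamma .
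\]
Therefore
\[
|f|\le\frac{C\kappa}{\gamma(s)}\int_0^s\frac{ds'}{\gamma(s')}\le C\kappa^{1/2}\log\frac1\kappa .
\]
As $s_c\ge2s_0$ and $\eps\le2\kappa$, (\ref{sand}) and (\ref{slope}) now give
$W-\bar B=O(\kappa^{1/2}\log\frac1\kappa)=o(\ell)$.
\end{proof}

\subsection{The position of the shock}

The correction $\eps G_1$ displaces a shock layer, of width $\kappa$, by a distance of order
$\eps$. We show that this makes the first remainder in (\ref{est}) exact.

\begin{prop}\label{sharp}
Let $u_0=f(x)g(y)$, with $f,g\in C_c^\infty$ nonnegative and nonzero. There are a compact
interval $I\subset(0,\infty)$ and $c>0$ such that, eventually in the limit (\ref{lim}),
\[
\sup_{X\in\RR,\ s\in I}|W-B|(X,0,s)\ge c\,\eps^3/\nu .
\]
\end{prop}

\begin{proof}
We work on $\eta=0$. Let $\phi^\mu$ solve the equation for $\phi$ with datum
$\Phi+\mu\Phi_1$, and put $w=(\phi^\eps-\phi)/\eps$. Then $B^\eps-B=\eps w_X$, and
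\[
w_s+bw_X=aw_{XX},\qquad b=\tfrac12(B+B^\eps).
\]
By the second estimate in (\ref{est}), it suffices to show that $\kappa\sup|w_X|\ge c$.

The average of two solutions of the equation for $\phi$ is a subsolution, so $\phi^\mu$ is
concave in $\mu$. By the proof of Lemma \ref{inv}, $\phi^\mu\to\min_\xi(F+\mu\Phi_1)$.
Hence, by (P), $w\to\Phi_1(\xi_*)$ wherever $\xi_*$ is unique.

Let $\xi_+=\max{\rm supp}f$. By (\ref{A}), $\Phi<0<\Phi_1$ for $\xi<\xi_+$, and both
functions vanish for $\xi\ge\xi_+$. Define the front
\[
X_f(s)=\max_{\xi\le\xi_+}\big(\xi+\sqrt{-2s\Phi(\xi)}\big).
\]
It is continuous, and $X_f>\xi_+$ for large $s$. For $X>X_f$ we have $\xi_*=X$. For
$\xi_+<X<X_f$ we have $\min F<0$, so $\Phi(\xi_*)<-(X-\xi_+)^2/2s$. This confines $\xi_*$,
locally uniformly, to a compact subset of $(-\infty,\xi_+)$. We can therefore choose $c_0>0$
and a rectangle $J\times I$, with the front in the middle third of $J$, in which almost
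everywhere $\lim w=0$ to the right of the front and $\lim w\ge c_0$ to its left.

Take a nonzero $h\in C_c^\infty(0,c_0)$, $h\ge0$. Take a cutoff
$\chi=\chi_1(X)\chi_2(s)\ge0$ supported in the rectangle, with $\chi_1=1$ on the middle half
of $J$ and $\chi_2\ne0$. Then $h(w)\to0$ almost everywhere in the rectangle. On the other
hand, for almost every $s$, $w$ eventually crosses the whole support of $h$ within the
middle half of $J$. By Fatou's lemma,
\beq\label{low}
\liminf\iint\chi\,h(w)\,|w_X|\,dX\,ds>0 .
\eeq
Applying (\ref{comp}) to $B^\eps$ and $B$, we find, for $s\in I$,
\[
|w_X|\le\frac C\kappa,\qquad|w_X|\le C+\frac C\eps\int_{X-C\eps}^{X+C\eps}|B_X|\,dX' .
\]
By (\ref{Bbounds}), $B_X$ is bounded in $L^1_{\rm loc}(dX)$, and so is $w_X$. Also
$\chi h(w)$ varies by $O(\eps/\kappa)=o(1)$ over a distance $C\eps$. So (\ref{low}) remains
true with $|B_X|$ in place of $|w_X|$. Finally, $|B_X|\le C-2b_X$ by (\ref{Bbounds}), and
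\[
-b_Xh(w)=-ah''(w)w_X^2-\big[h(w)_s+(bh(w))_X-ah(w)_{XX}\big].
\]
Tested against $\chi$, the bracket tends to zero. Therefore
\[
0<c\le C\kappa\iint_{J\times I}w_X^2\,dX\,ds+o(1)\le C\kappa\sup_{J\times I}|w_X|+o(1).\qedhere
\]
\end{proof}

The error of the first approximation thus approaches order one as $\nu$ approaches
$\eps^3$. We expect Proposition \ref{select} to remain true for smaller viscosities, but
we have not proved this.

\section{Decay of the broken wave}

Fix a direction $\eta$, and put
\[
M=\iint u_0\,dx\,dy,\qquad m=-\inf_\xi\Phi(\xi,\eta)\ge0 .
\]
By (\ref{A}), $\Phi$ decays rapidly as $\xi\to+\infty$, while
\beq\label{tail}
\Phi(\xi,\eta)=-\frac M{2\pi}|\xi|^{-1/2}+O(|\xi|^{-3/2}),\qquad\xi\to-\infty .
\eeq
If $M=0$, then $\Phi$ is integrable in $\xi$. Its Fourier transform is $O(|k|^{1/2})$, so its
integral vanishes. Hence, unless $\Phi(\cdot,\eta)\equiv0$, exactly one of the following
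cases occurs.

\medskip\noindent
i) $m>0$. This is always so if $M\ge0$. We set
\[
L=2(m\eps)^{1/2}t^{1/4},\qquad
{\cal N}(\chi)=\begin{cases}\chi,&|\chi|<1,\\0,&|\chi|>1.\end{cases}
\]

\noindent
ii) $m=0$ and $M<0$. This is so in every direction if $u_0\le0$. We set
\[
L=\Big(\frac{3|M|\eps}\pi\Big)^{2/5}t^{1/5},\qquad
{\cal N}(\chi)=\begin{cases}0,&\chi\ge0,\\\chi,&-5/6<\chi<0,\\\frac16r^{-3/2},&\chi<-5/6,\end{cases}
\]
where $r>1$ solves $r-\frac16r^{-3/2}=-\chi$.

\begin{prop}\label{decay}
Let $\eps\to0$, $\eps^2t\to\infty$ and $\nu t/L^2\to0$, with $\nu$ in the range
(\ref{range}). At the point $y=2t\eta$, $x=L\chi-t\eta^2$, where $\chi$ is any fixed
continuity point of ${\cal N}$,
\[
u=\frac L{2t}\big({\cal N}(\chi)+o(1)\big).
\]
The amplitude is thus of order $\eps^{1/2}t^{-3/4}$ in case i), and $\eps^{2/5}t^{-4/5}$ in
case ii).
\end{prop}

\begin{proof}
We have $s\to\infty$ and $\kappa s^2/L^2\to0$. Rescale $\xi=L\zeta$ and $X=L\chi$, and let
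$\psi^*=s\psi/L^2$. Then
\[
\psi^*(\chi)=\min_\zeta\Big(\frac s{L^2}\Phi(L\zeta)+\frac{(\chi-\zeta)^2}2\Big).
\]

In case i), $L^2=2ms$. The first term tends to zero uniformly away from $\zeta=0$, and its
minimum is $-\frac12$. So $\psi^*\to\frac12\min(\chi^2-1,0)$.

In case ii), $L^{5/2}=3|M|s/2\pi$. The first term is nonnegative. By (\ref{tail}) it tends,
uniformly away from $\zeta=0$, to $0$ for $\zeta>0$ and to $\frac13|\zeta|^{-1/2}$ for
$\zeta<0$. So $\psi^*\to0$ for $\chi\ge0$, while for $\chi<0$
\[
\psi^*\to\min\Big(\frac{\chi^2}2,\ \min_{r>0}\Big[\frac1{3\sqrt r}+\frac{(\chi+r)^2}2\Big]\Big).
\]
The bracket is strictly convex in $r$, with its minimum at $r-\frac16r^{-3/2}=-\chi$. There
$\chi^2/2$ exceeds it by $\frac12(r^2-r^{-1/2})$. This is positive exactly when $r>1$, that
is, when $\chi<-5/6$.

In both cases $\psi^*$ is bounded uniformly in $\chi$, and the derivative of its limit is
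${\cal N}$. By Lemma \ref{inv}, $s\phi/L^2$ has the same limit, and its second derivative in
$\chi$ is at most $1$. By (P), $(s/L)B(L\chi',\eta,s)\to{\cal N}(\chi)$ whenever
$\chi'\to\chi$. Since $\eps\le\sqrt\kappa$ for small $\eps$, we have $\eps s=o(L)$. So
(\ref{sand}) gives the same limit for $(s/L)W$. Finally, $u=sW/2t$.
\end{proof}

Case i) is Landau's law for cylindrical N-waves \cite{Lan}. It is obtained here from the
Cauchy problem, without symmetry, with an explicit coefficient, and on the whole range
$\eps^{-2}\ll t\ll\eps^2\nu^{-2}$. In case ii) no N-wave forms. The decay is governed by the
tail (\ref{tail}) that a two-dimensional wave leaves behind its front, and the profile
depends on the initial data only through the mass $M$.

\end{document}
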